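\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fp}{\mathbb{F}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Prime orders of automorphisms of cubic $n$-folds]{Prime orders of automorphisms of smooth cubic $n$-folds via the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Key words}: Smooth cubics, automorphisms of prime order, gradient map.}

\begin{abstract}
In this note we give a short proof of the theorem of Gonz\'alez-Aguilera and Liendo that determines the prime orders of automorphisms of smooth cubic hypersurfaces of $\PP^{n+1}$, $n\geq 2$. Necessity comes from the chain rule at an eigenvector, with no analysis of the monomials of the equation. Sufficiency comes from one product identity, which shows that all the required examples are smooth. As an application, we recover the possible multiplicities of the eigenvalues.
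\end{abstract}

\maketitle

\section*{Introduction}

A cubic $n$-fold is a hypersurface of degree three in the complex projective space $\PP^{n+1}$. When it is smooth and $n\geq 2$, its automorphisms are linear \cite{MM}. Gonz\'alez-Aguilera and Liendo \cite[Theorem~1.6]{GL11} found the primes that occur as orders of such automorphisms: they are $2$ and the prime divisors of the integers $(-2)^\ell-1$ with $1\leq\ell\leq n+2$. The purpose of this note is to give a simpler proof of their result. See Theorem~\ref{criterion} in Section~\ref{orders}.

The original proof diagonalizes the automorphism, shows that each variable $x_i$ appears in a monomial $x_i^2x_j$ of the equation, and follows a chain of these monomials until an index repeats. The extensions to higher degree and to prime powers in \cite[Proposition~2.2]{GL13} and \cite[Theorem~2.1]{GLM} proceed in the same way. Zheng \cite[Theorem~4.8]{Zheng} obtains all orders, prime or not, by first reducing to equations of a special shape. For cubics and prime orders, the simplest complete proof known to us is that of \cite{GL11}, with the smoothness of the examples supplied by \cite[Example~3.5]{GL13}.

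We keep the examples of \cite{GL11}, and also the idea that the eigenvalues of a symmetry are stable under $\lambda\mapsto\lambda^{-2}$. We obtain this stability from a single application of the chain rule. Each half of the theorem is then finished by taking a product over a finite set that is permuted. This gives an equation $(-2)^k=1$, where $k$ is the size of the set. In the first half the equation holds in $\fp_p$, and it is the criterion. In the second half it would hold in $\CC$, and this excludes singular points. The two proofs are compared in Remark~\ref{comparison}.

Section~\ref{application} is not needed for the theorem. There we show that the same two lemmas also determine the multiplicities of the eigenvalues.

\section{Prime orders of automorphisms of a smooth cubic}
\label{orders}

In this section we prove two lemmas on gradients, one for each implication, and deduce the criterion from them.

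Fix $n\geq 2$. Let $F$ be a cubic form in $x_0,\ldots,x_{n+1}$, let $V(F)\subseteq\PP^{n+1}$ be the cubic it defines, and let $\nabla F$ be the column vector of its partial derivatives. By the Jacobian criterion and Euler's formula, $V(F)$ is smooth exactly when $\nabla F(v)\neq 0$ for every non-zero $v\in\CC^{n+2}$. A matrix $A\in\GL_{n+2}(\CC)$ \emph{fixes} $F$ if $F\circ A=F$.

As in \cite{GL11}, the only outside result needed is the following case of \cite[Theorem~2]{MM}: \emph{every automorphism of a smooth cubic $n$-fold, $n\geq2$, is the restriction of a projective linear transformation of $\PP^{n+1}$.}

\begin{lemma}\label{gradient}
Suppose that $V(F)$ is smooth and that $A$ fixes $F$. If $Av=\lambda v$ with $v\neq0$, then $\nabla F(v)$ is an eigenvector of the transpose $A^t$ with eigenvalue $\lambda^{-2}$. In particular, $\lambda^{-2}$ is an eigenvalue of $A$.
\end{lemma}

\begin{proof}
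The entries of $\nabla F$ are quadratic forms, so the chain rule applied to $F=F\circ A$ gives
\[
0\neq\nabla F(v)=A^t\,\nabla F(\lambda v)=\lambda^2A^t\,\nabla F(v).\qedhere
\]
\end{proof}

\begin{lemma}\label{smooth}
For every permutation $\pi$ of $\{0,\ldots,n+1\}$, the form $F_\pi=\sum_i x_i^2x_{\pi(i)}$ defines a smooth cubic.
\end{lemma}

\begin{proof}
Suppose that $\nabla F_\pi(v)=0$. The derivative with respect to $x_{\pi(i)}$ gives
\[
v_i^2=-2\,v_{\pi(i)}\,v_{\pi^2(i)}\qquad\text{for all } i.
\]
Hence $\pi$ maps $T=\{i: v_i\neq0\}$ into itself, and so permutes it. Multiplying these equations over $i\in T$ and cancelling $\prod_{i\in T}v_i^2$, we get $1=(-2)^{|T|}$ in $\CC$. Thus $T$ is empty and $v=0$.
\end{proof}

\begin{definition}[{\cite[Definition~1.5]{GL11}}]
The \emph{admissible primes in dimension $n$} are $2$ and the primes $p$ with $(-2)^\ell\equiv1 \pmod p$ for some $1\leq\ell\leq n+2$.
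\end{definition}

\begin{theorem}[Gonz\'alez-Aguilera and Liendo]\label{criterion}
Let $p$ be a prime and $n\geq2$. There exists a smooth cubic $n$-fold with an automorphism of order $p$ if and only if $p$ is admissible in dimension $n$.
\end{theorem}

\begin{proof}
The prime $2$ occurs: exchange two variables in $F_{\mathrm{id}}=\sum_i x_i^3$. So let $p$ be odd, and put $\xi=e^{2\pi\sqrt{-1}/p}$.

Assume first that a smooth cubic $V(F)$ has an automorphism of order $p$. Represent it by a matrix $B$, rescaled so that $B$ fixes $F$. Then $B^p$ is a scalar that fixes $F$, hence a cube root of unity. So $B$ has order $p$ or $3p$, and some power $A$ of $B$ has order $p$. The set
\[
S=\{s\in\fp_p^*:\ \xi^s\text{ is an eigenvalue of }A\}
\]
has at most $n+2$ elements. It is not empty, since a matrix of finite order whose only eigenvalue is $1$ is the identity. By Lemma~\ref{gradient}, multiplication by $-2$ maps $S$ into itself, and so permutes it. Therefore $\prod_{s\in S}(-2s)=\prod_{s\in S}s$, that is,
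\[
(-2)^{|S|}\equiv1\pmod p .
\]

Conversely, assume that $p$ is admissible, so that the order $\ell$ of $-2$ in $\fp_p^*$ is at most $n+2$. Let $\pi$ be the cycle $(0\ 1\ \cdots\ \ell-1)$ and let
\[
A=\diag(\lambda_0,\ldots,\lambda_{n+1})
=\diag\big(\xi,\xi^{-2},\ldots,\xi^{(-2)^{\ell-1}},1,\ldots,1\big).
\]
We have $\lambda_{\pi(i)}=\lambda_i^{-2}$ for all $i$, so $A$ fixes $F_\pi$. Moreover, $A^p=I$. Finally, $A$ is not a scalar: if $\ell=1$ then $\lambda_1=1\neq\lambda_0$, and if $\ell>1$ then $\lambda_1=\xi^{-2}\neq\lambda_0$. Thus $A$ induces an automorphism of order $p$ of $V(F_\pi)$, which is smooth by Lemma~\ref{smooth}.
\end{proof}

\begin{remark}\label{comparison}
The proof in \cite{GL11,GL13} is already elementary. The one above removes the following steps from it.
\begin{enumerate}[$(i)$]
\item For necessity, that proof passes to diagonal coordinates, proves a lemma forcing certain monomials to occur in $F$, chooses $n+2$ such monomials recursively, tracks their weights, and applies the pigeonhole principle to their indices. Here these steps are replaced by the identity in Lemma~\ref{gradient} and one product. The form $F$ is never expanded, and the exponent is explicit: it is the number of distinct eigenvalues of $A$ other than $1$.
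\item That proof chooses a representative of order $p$, and then makes it fix $F$ by dividing by $3$ modulo $p$. The prime $3$ is therefore a separate case. Here all odd primes are treated together in both directions.
\item The smoothness of the examples is left to the reader in \cite{GL11}. In \cite[Example~3.5]{GL13} it is proved when $\pi$ is a cycle through all the variables: one checks that no coordinate of a singular point vanishes, expresses all the monomials in terms of one of them, and sums a geometric series. The argument must then be adapted to allow additional cubes. Lemma~\ref{smooth} covers the Klein cubics, the Fermat cubics and all their sums at once.
\end{enumerate}
\end{remark}

The individual devices are not new. The equivariance of the gradient is classical in invariant theory. The product over $S$ is the one in Ivory's proof of Fermat's little theorem, and multiplying the critical point equations is a familiar way to handle cyclic polynomials such as Klein's quartic. Representatives rescaled to fix $F$ are also standard, see for instance the introduction of \cite{XZ}.

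\section{An application to multiplicities of eigenvalues}
\label{application}

In this section we apply Lemma~\ref{gradient} to a whole eigenspace rather than to one vector. We use the fact that fewer than $m$ complex forms of positive degree in $m$ variables have a common non-trivial zero, which follows from \cite[Theorem~I.7.2]{Hart}.

\begin{proposition}\label{multiplicities}
Let $p$ be an odd prime, let $\xi$ be a primitive $p$-th root of unity, and let $A\in\GL_{n+2}(\CC)$ satisfy $A^p=I$. For $s\in\fp_p$, let $m_s$ be the multiplicity of $\xi^s$ as an eigenvalue of $A$. Then $A$ fixes a cubic form $F$ with $V(F)$ smooth if and only if $m_s=m_{-2s}$ for all $s$.
\end{proposition}

\begin{proof}
Suppose that $A$ fixes such a form $F$. By Lemma~\ref{gradient}, $\nabla F$ maps the $\xi^s$-eigenspace of $A$ into the $\xi^{-2s}$-eigenspace of $A^t$. This map is given by $m_{-2s}$ quadratic forms in $m_s$ variables with no common non-trivial zero, so $m_s\leq m_{-2s}$. Both sides sum to $n+2$ as $s$ runs over $\fp_p$, so all these inequalities are equalities.

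For the converse, choose coordinates in which $A=\diag(\lambda_0,\ldots,\lambda_{n+1})$. The hypothesis provides a permutation $\pi$ with $\lambda_{\pi(i)}=\lambda_i^{-2}$ for all $i$. Then $A$ fixes $F_\pi$, and Lemma~\ref{smooth} applies.
\end{proof}

We do not claim this statement as new. The same dimension count appears in \cite[Lemmas~1.6 and~1.9]{GLM}, and normal forms of this kind are given in \cite[Theorem~4.2]{Zheng} and \cite[Lemma~3.3]{XZ}.

\begin{remark}
For $p>3$, Proposition~\ref{multiplicities} can replace the computer search for lists of eigenvalues in \cite[Section~2]{GL11}. For example, it excludes the exponents $(1,1,2,2,3,4)$ for $p=5$, since $m_1=2$ and $m_3=1$. Hence the family $\mathcal{F}_5^2$ listed in \cite[Theorem~2.8]{GL11} has no smooth member. Indeed, in the notation used there, the points $(a:b:0:0:0:0)$ with $N_2(a,b)=0$ are singular. To the best of our recollection, this correction was already pointed out in \cite{BCS}.
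\end{remark}

\end{document}
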